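# The Menger amalgam of continua and topological characterization of boundaries of random quotients of free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *Menger amalgam* $M(X_1,\dots,X_k)$ of metric continua $X_i$ is obtained from the Menger curve by replacing the points of a countable dense set with copies of the $X_i$. We characterize this space by five conditions. It follows that if a hyperbolic or CAT(0) group has Menger curve Bowditch boundary relative to one-ended subgroups, then its ideal boundary is the Menger amalgam of their limit sets. This extends the Kapovich–Kleiner trichotomy to boundaries of arbitrary dimension. As an application, we identify the boundary of a random quotient of any free product of hyperbolic groups, at every density $0<d<1/2$. It depends only on the topology of the boundary of the free product.

## 0. Introduction.

Let $\mu$ be the Menger curve. In Section 1 we build, from any nonempty metric continua $X_1,\dots,X_k$, a continuum
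$$Y=M(X_1,\dots,X_k)$$
carrying a countable family $\mathcal Y=\mathcal Y_1\sqcup\dots\sqcup\mathcal Y_k$ of closed subsets with these properties:

- **(m1)** distinct members of $\mathcal Y$ are disjoint, and those of $\mathcal Y_i$ are homeomorphic to $X_i$;
- **(m2)** $\mathcal Y$ is *null*: for each $\epsilon>0$ only finitely many members have diameter above $\epsilon$;
- **(m3)** if $z\in Z\in\mathcal Y$, then every neighbourhood $U$ of $z$ contains a neighbourhood $V$ of $z$ such that $V\setminus Z$ is nonempty and lies in a connected subset of $U\setminus Z$;
- **(m4)** each $\mathcal Y_i$ has dense union;
- **(m5)** the space $Y/\mathcal Y$, in which every member is collapsed to a point, is homeomorphic to $\mu$.

We name $Y$ the *Menger amalgam* of the $X_i$. For $k=0$ it is $\mu$. The definition is modelled on Świątkowski's dense amalgam [Sw], for which the quotient in (m5) is the Cantor set.

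Call a continuum *thick* if it has more than one point and no closed 0-dimensional subset separates it. Closed connected manifolds of dimension at least 2 are thick. Section 3 establishes the following.

**0.1 Proposition.**
1. *$M(X_1,\dots,X_k)$ depends only on the set of homeomorphism types of the $X_i$.*
2. *It is locally connected and has dimension $\max(1,\dim X_1,\dots,\dim X_k)$. If this number is 1, it is homeomorphic to $\mu$.*
3. *If all $X_i$ are thick, then $\mathcal Y$ is the family of maximal thick subcontinua. In particular, the amalgam then determines the set of homeomorphism types of the $X_i$.*

Our main topological result is proved in Section 2.

**0.2 Theorem.** *Conditions (m1)–(m5) determine a compact metric space up to homeomorphism.*

The dense amalgam expresses the boundary of an infinitely ended hyperbolic group through the boundaries of its one-ended factors ([MS], [Sw]). This leaves the problem of describing connected boundaries. In dimension one, Kapovich and Kleiner [KK, Theorem 4] showed that a hyperbolic group with no splitting over a virtually cyclic subgroup has as its boundary a circle, a Sierpiński carpet or $\mu$. (Finite groups count as virtually cyclic.) The next theorem allows any dimension, provided the excess dimension is confined to peripheral subgroups. We write $\partial(G,\mathcal P)$ for the Bowditch boundary and $\Lambda P$ for a limit set.

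**0.3 Theorem.** *Let $G$ act geometrically on a proper geodesic space $\Delta$ which is Gromov hyperbolic or CAT(0). In (1) and (2), let $G$ be hyperbolic relative to a family $\mathcal P=\{P_1,\dots,P_k\}$ of one-ended subgroups.*
1. *If $\partial(G,\mathcal P)\cong\mu$, then $\partial\Delta\cong M(\Lambda P_1,\dots,\Lambda P_k)$.*
2. *Suppose that $G$ is hyperbolic, that $\dim\partial(G,\mathcal P)=1$, and that $G$ splits neither over a virtually cyclic subgroup nor over a subgroup of any $P_i$. Then $\partial G$ is a circle, a Sierpiński carpet, or $M(\partial P_1,\dots,\partial P_k)$.*
3. *Conversely, if $G$ is hyperbolic and $\partial G$ is a Menger amalgam of thick continua, then $G$ is hyperbolic relative to one-ended subgroups having these continua as boundaries, and the Bowditch boundary is $\mu$.*

Tran [Tr] showed that $\partial(G,\mathcal P)$ is a quotient of $\partial\Delta$. There are also constructions in the opposite direction, which blow up parabolic points (see e.g. [So]), but they use the group action. The new point in part (1) is that the resulting space does not depend on the action. Part (2) combines this with the work of Haulmark [Ha] and Dahmani [Da] on one-dimensional Bowditch boundaries.

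In Section 5 we show that the situation of Theorem 0.3 is generic. We use the density model for quotients of free products introduced in [EKMNS] and recalled in Subsection 5.1.

**0.4 Theorem.** *Let $A_1,\dots,A_n$, $n\ge2$, be nontrivial hyperbolic groups whose free product is not infinite dihedral. Let $X_1,\dots,X_k$ represent the homeomorphism types of the components of $\partial(A_1*\dots*A_n)$ other than points. For every density $0<d<1/2$, with overwhelming probability a random quotient $G$ of $A_1*\dots*A_n$ is hyperbolic, has Serre's property FA, and satisfies*
$$\partial G\cong M(X_1,\dots,X_k).$$

So adding random relations turns the dense amalgam into the Menger amalgam. For example, the random quotients of $\pi_1N*\mathbb Z$ and of $\pi_1N*\pi_1N'$, for closed hyperbolic 3-manifolds $N,N'$, all have the boundary $M(S^2)$. It also follows that any Menger amalgam of boundaries of one-ended hyperbolic groups is itself such a boundary.

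The closest earlier results I know identify the Menger curve as the boundary of random quotients of free groups ([Ch], [DGP]) and of certain Dehn fillings [Io]. Theorem 0.4 is a counterpart of these in all dimensions. It does not settle the general problem of describing connected boundaries, since the method needs a one-dimensional Bowditch boundary.

## 1. The Menger amalgam.

*Partitions.*

A closed subset of a locally connected, locally compact metric space is a *Z-set* if every path can be approximated by paths avoiding it. Equivalently, it is nowhere dense and separates no connected open set. This is a local property, and it passes to closed subsets and finite unions. Points of $\mu$ are Z-sets.

A *partition* of a space is a locally finite cover by copies of $\mu$, called *pieces*, such that no three pieces meet and every nonempty intersection of two pieces is a Cantor set which is a Z-set in both. These intersections are the *walls*. The *nerve* is the graph with a vertex for each piece and an edge for each wall.

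We use three classical facts, from [An], [MOT] and [Be].

- **(F1)** A locally connected one-dimensional continuum is homeomorphic to $\mu$ iff it has no local cut point and no nonempty planar open subset.
- **(F2)** Every homeomorphism between Z-sets of $\mu$ extends to a homeomorphism of $\mu$.
- **(F3)** $\mu$ has partitions of arbitrarily small mesh.

**1.1 Lemma.** *The space $\mu$ contains Cantor Z-sets. If $C\subset\mu$ is a 0-dimensional Z-set, then $\mu$ has partitions of arbitrarily small mesh whose walls miss $C$.*

**Proof:** Fix a sequence of partitions with mesh tending to 0. Fix also a dense sequence of paths in $\mu$, each with image a finite union of arcs. Walls and arcs are nowhere dense. By Baire's theorem, the complement of all these walls and paths contains a Cantor set, which is then a Z-set. It contains a copy of $C$, and (F2) carries this copy onto $C$. ∎

We may therefore subdivide any piece of a partition as finely as we like, taking for $C$ the union of its walls. The old walls break into clopen subsets, and the result is again a partition.

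All graphs in Sections 1 and 2 are simple and locally finite. Call a map $q:\Theta\to\Gamma$ between vertex sets of graphs *monotone* if it takes adjacent vertices to adjacent or equal ones, every edge of $\Gamma$ is the image of an edge, and every fibre spans a nonempty finite connected subgraph. Such maps of finite graphs are used to study $\mu$ in [PS].

**1.2 Lemma.**
1. *Every connected graph $\Gamma$ is the nerve of a partition of a space $\mu(\Gamma)$. This space is unique up to a homeomorphism matching corresponding pieces.*
2. *If $\Gamma$ is finite, then $\mu(\Gamma)\cong\mu$.*
3. *For monotone $q:\Theta\to\Gamma$ there is a homeomorphism $\mu(\Theta)\to\mu(\Gamma)$ taking the piece of each vertex $t$ into the piece of $q(t)$.*

**Proof:** (1) Take a copy of $\mu$ for each vertex and glue these copies along disjoint Cantor Z-sets, one for each edge. For uniqueness, choose homeomorphisms between corresponding walls and extend them over the pieces by (F2).

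(2) Apply (F1). The only thing to check is that a point $x$ of a wall is not a local cut point. Take small connected open neighbourhoods of $x$ in its two pieces. Each stays connected when $x$ is removed, and they still meet, because $x$ is not isolated in the wall.

(3) By (2), the unions of pieces over the fibres of $q$ form a partition of $\mu(\Theta)$. Its nerve is $\Gamma$, so (1) applies. ∎

*Menger extensions.*

**1.3 Definition.** A *Menger extension* of a continuum $X$ is a compact metric space $E\supset X$ such that $E/X\cong\mu$ and the subset $X$ satisfies the condition in (m3).

**1.4 Lemma.** *Every nonempty metric continuum $X$ has a Menger extension.*

**Proof:** Choose finite $2^{-j}$-dense sets $N_j\subset X$, $j\ge0$. Let $\Gamma$ have vertices $(x,j)$ with $x\in N_j$. Join distinct vertices $(x,j)$ and $(y,j')$ when $|j-j'|\le1$ and $d(x,y)\le4\cdot2^{-\min(j,j')}$. Compactify $\mu(\Gamma)$ by $X$ so that the pieces of $(x_n,j_n)$ converge to $x$ iff $j_n\to\infty$ and $x_n\to x$. Call the result $E$.

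Suppose $j,j'\ge m$ and $d(x,y)\le2^{-m}$. Approximating $x$ and $y$ in the intermediate levels, we join $(x,j)$ to $(y,j')$ through level $m$. The path uses only levels $\ge m$ and points within $2^{1-m}$ of $x$. This gives (m3).

Each level spans a connected subgraph, since $X$ is connected. Hence the point added to $\mu(\Gamma)$ in $E/X$ has arbitrarily small connected punctured neighbourhoods. By (F1), $E/X\cong\mu$. ∎

*The amalgam.*

Choose disjoint countable dense sets $Q_1,\dots,Q_k\subset\mu$. By (F2), $\mu$ is homogeneous. So for each $p\in Q_i$ there is a Menger extension $E_p$ of $X_i$ with a surjection $f_p:E_p\to\mu$ whose fibre over $p$ is $X_i$ and whose other fibres are points. Put
$$Y=M(X_1,\dots,X_k)=\Big\{(x,(e_p))\in\mu\times\prod_pE_p\ :\ f_p(e_p)=x\text{ for all }p\Big\},$$
and let $\mathcal Y_i$ consist of the fibres $Z_p$ of $Y\to\mu$ over the points $p\in Q_i$.

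Conditions (m1) and (m5) are clear. Condition (m2) holds because only the $p$-th coordinate varies on $Z_p$.

The projection $Y\to E_p$ is a closed surjection with connected fibres, so preimages of connected sets are connected. Its fibres over $X_i$ are points, so a neighbourhood basis at a point of $X_i$ pulls back to a neighbourhood basis. This gives (m3).

By Baire's theorem, every nonempty open subset of $Y$ contains a point lying in no member of $\mathcal Y$. It therefore contains the preimage of a nonempty open subset of $\mu$. This gives (m4).

## 2. The characterization.

*2.A Uniqueness of Menger extensions.*

**2.1 Proposition.** *Let $E,E'$ be Menger extensions of $X,X'$. Let $C\subset E\setminus X$ and $C'\subset E'\setminus X'$ be compact Z-sets. Any pair of homeomorphisms $X\to X'$ and $C\to C'$ extends to a homeomorphism $E\to E'$.*

**Proof:** Identify $X$ with $X'$, and fix a metric on $E\cup_XE'$. We ignore $C$ and $C'$ until Step 4.

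*Step 1: partitions of the complements.* Let $p$ be the image of $X$ in $E/X$. Using Lemma 1.1, subdivide the piece containing $p$ repeatedly, keeping $p$ off the walls and letting its piece shrink to $p$. The other pieces form a partition of $E\setminus X$. Subdivide each of them so that the pieces become a null family in $E$. Let $\Gamma$ be the nerve. It is connected, since $\mu\setminus\{p\}$ is. Define $\Gamma'$ in the same way for $E'$.

Call a family of nonempty finite sets of vertices of $\Gamma\sqcup\Gamma'$ *small* if each vertex belongs to finitely many of the sets and the unions of their pieces form a null family. These unions then approach $X$.

A small family of vertex sets in $\Gamma$, or in $\Gamma'$, can be enlarged to a small family of sets spanning connected subgraphs. Indeed, given $\epsilon$, cover $X$ by finitely many open sets $V$ as in (m3), such that each corresponding $U$, and every piece meeting it, has diameter below $\epsilon$. All but finitely many sets of the family have their pieces in a single $V$. Such a set lies in a finite connected subgraph whose pieces all meet $U$.

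*Step 2: a map from $\Gamma$ onto $\Gamma'$.* The set $X$ is nowhere dense in both $E$ and $E'$. So we can choose a vertex $\varphi(a)$ of $\Gamma'$ for each vertex $a$ of $\Gamma$, with the pairs $\{a,\varphi(a)\}$ forming a small family. Likewise we can assign to each edge of $\Gamma'$ an edge of $\Gamma$, with the resulting pairs of edges forming a small family.

For each edge $ab$ of $\Gamma$ choose a walk of positive length from $\varphi(a)$ to $\varphi(b)$ which traverses all edges assigned to $ab$. By Step 1 these walks can be taken to form a small family. Subdivide each edge $ab$ into as many edges as its walk has.

The subdivided graph maps monotonely to $\Gamma$, by sending the new vertices on $ab$ to $a$. By Lemma 1.2(3) it is the nerve of a finer partition of $E\setminus X$, and we rename it $\Gamma$. We now have a finite-to-one graph map $\varphi:\Gamma\to\Gamma'$, surjective on vertices and on edges, for which the pairs $\{a,\varphi(a)\}$ form a small family.

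*Step 3: a common refinement.* Enlarge the fibres $\varphi^{-1}(a')$ to a small family of connected sets $A_{a'}$. Let $\mathcal A$ consist of these sets and of the vertex pairs of all edges of $\Gamma$. Define a graph $\Theta$ with vertex set
$$\bigcup_{A\in\mathcal A}A\times\varphi(A),$$
joining two pairs when they agree in one coordinate and are adjacent in the other.

We claim that both projections of $\Theta$ are monotone. Their fibres are finite and nonempty. They are surjective on edges, because $\mathcal A$ includes the edges of $\Gamma$. The fibre over $a\in\Gamma$ is a union of connected sets $\varphi(A)$, all containing $\varphi(a)$. The fibre over $a'\in\Gamma'$ is the union of those $A\in\mathcal A$ which meet $\varphi^{-1}(a')$. Each of these meets $A_{a'}$, which is one of them. So all fibres are connected.

Lemma 1.2(3) gives homeomorphisms $E\setminus X\leftarrow\mu(\Theta)\to E'\setminus X$. Their composite $h$ takes each point from the piece of some $a$ to the piece of some $a'$ with $(a,a')\in\Theta$. These pairs form a small family, so $d(y,h(y))\to0$ as $y$ approaches $X$. Hence $h$ extends by the identity on $X$ to a homeomorphism $E\to E'$.

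*Step 4: correction on $C$.* Take a finite connected union $N$ of pieces of $E'\setminus X$ including all pieces that meet $h(C)\cup C'$. Then $N\cong\mu$. Its frontier $F$ is a finite union of walls and misses $h(C)\cup C'$. By (F2), some homeomorphism of $N$ fixes $F$ pointwise and carries $h(c)$ to the prescribed image of $c$, for every $c\in C$. Extend it by the identity and compose with $h$. ∎

*2.B Proof of Theorem 0.2.*

We use a back-and-forth argument, as in the usual proof of countable dense homogeneity. Let $(Y,\mathcal Y)$ and $(Y',\mathcal Y')$ satisfy (m1)–(m5), with $k\ge1$.

For finite $\mathcal S\subset\mathcal Y$, let $Y_{\mathcal S}$ be obtained from $Y$ by collapsing each member outside $\mathcal S$ to a point. By (m2) this decomposition is upper semicontinuous, so $Y_{\mathcal S}$ is compact and metrizable. Away from the members of $\mathcal S$ it coincides with $Y/\mathcal Y$. These members still satisfy (m3) in $Y_{\mathcal S}$, because their points have arbitrarily small saturated neighbourhoods in $Y$.

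We construct increasing finite families $\mathcal S_j,\mathcal S'_j$ and homeomorphisms $h_j:Y_{\mathcal S_j}\to Y'_{\mathcal S'_j}$ which match their members. Write $\pi_j,\pi'_j$ for the quotient maps, and put
$$R_j=\{(y,y')\in Y\times Y':h_j\pi_j(y)=\pi'_j(y')\}.$$
This compact set projects onto both factors. The fibres of both projections have diameter at most $\epsilon_j$, the largest diameter of a collapsed member. By compactness, $R_j$ has a compact neighbourhood $N_j$ whose fibres have diameter at most $\epsilon_j+2^{-j}$. We will arrange that $R_{j+1}\subset\operatorname{int}N_j$, and take $N_{j+1}\subset N_j$.

Start with empty families and any $h_0$ provided by (m5). Given $h_j$ and a member $Z\in\mathcal Y_i\setminus\mathcal S_j$, let $p=\pi_j(Z)$. By Lemma 1.1, $p$ lies off the walls in an arbitrarily small piece $D$ of a partition of $Y/\mathcal Y$. Choose $D$ so small that it misses the points coming from $\mathcal S_j$, and hence is a subset of $Y_{\mathcal S_j}$, and so that
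$$\pi_j^{-1}(D)\times(\pi_j')^{-1}(h_jD)\subset\operatorname{int}N_j. \tag{2.2}$$
This is possible because the left side shrinks to a subset of $R_j$ as $D$ shrinks to $p$.

Let $C$ be the union of the walls of $D$. By (m4), the open set $h_j(D\setminus C)$ contains a point $\pi'_j(Z')$ with $Z'\in\mathcal Y'_i\setminus\mathcal S'_j$. Add $Z$ to $\mathcal S_j$ and $Z'$ to $\mathcal S_j'$.

In the new quotients, the preimages of $D$ and $h_jD$ are Menger extensions of $Z$ and $Z'$. By Proposition 2.1 there is a homeomorphism between them which takes $Z$ to $Z'$ and agrees with $h_j$ on $C$. Use it on the preimage of $D$, and use $h_j$ elsewhere. This defines $h_{j+1}$, and (2.2) gives $R_{j+1}\subset\operatorname{int}N_j$.

Alternate the roles of $Y$ and $Y'$ so that every member of both families is eventually added. Then $\epsilon_j\to0$. The compact set $\bigcap N_j$ projects bijectively to both factors, so it is the graph of a homeomorphism $Y\to Y'$. ∎

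## 3. Properties of the Menger amalgam.

**Proof of Proposition 0.1.** (1) Merging two subfamilies with homeomorphic members preserves (m1)–(m5). Now apply Theorem 0.2.

(2) For any null family of disjoint closed sets in a compactum $Y$, the space $Y$ is the inverse limit of the spaces $Y_{\mathcal S}$. Each of these is the union of finitely many members and an open subset of $Y/\mathcal Y$. The countable sum theorem gives
$$\dim Y\le\max\big(\dim Y/\mathcal Y,\ \sup_{Z\in\mathcal Y}\dim Z\big), \tag{3.1}$$
and the dimension formula follows.

At a point lying in no member, the preimages of connected open subsets of $\mu$ form a neighbourhood basis. They are connected, and remain so when the point is removed. At $z\in Z$, the union of $V$ with the connected set in (m3) is a neighbourhood with the same two properties, since $Z$ is nowhere dense. So $Y$ is locally connected and has no local cut point.

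Every nonempty open subset of $Y$ contains the preimage of a nonempty open subset of $\mu$, and the latter contains a graph $K_{3,3}$. The preimages of thin connected open neighbourhoods of its vertices and edges are arcwise connected, and so their union contains a $K_{3,3}$ too. If $\dim Y=1$, then $Y\cong\mu$ by (F1).

(3) Write $\mu=S\cup T$, where $S$ and $T$ are 0-dimensional and $S$ is an $F_\sigma$. Adding to $S$ the countably many images of members keeps it 0-dimensional. By the separation theorem of dimension theory, any two points of $\mu$ are separated by a closed set missing this enlarged $S$. Such a set is 0-dimensional and lifts homeomorphically to $Y$. Hence every thick subcontinuum of $Y$ projects to a point, and so lies in a member of $\mathcal Y$. ∎

## 4. Gromov boundaries and CAT(0) boundaries.

In this section we prove Theorem 0.3. Fix $o\in\Delta$ and a metric on the compactification $\overline\Delta$. Put $Y=\partial\Delta$, and let $\mathcal Y_i$ be the family of translates of $\Lambda P_i$. We use two known facts.

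- **(R1)** [Tr] The limit sets of distinct peripheral cosets are disjoint. The quotient $Y/\mathcal Y$ is equivariantly homeomorphic to $\partial(G,\mathcal P)$, with the members of $\mathcal Y$ going to the parabolic points.
- **(R2)** ([DS, Section 4], [Si]) There is $r$ with the following property for every set $Q=gP_i\cdot o$. Geodesics with both ends in $Q$ stay within $r$ of $Q$. Every geodesic from a point $x$ to $Q$ passes within $r$ of $\pi_Q(x)$, where $\pi_Q(x)$ is any point of $Q$ nearest to $x$.

Let $\mathrm{Sh}_s(x)$ be the set of endpoints in $\overline\Delta$ of geodesics from $o$ which pass within $s$ of $x$. In both geometries, for fixed $s$, its diameter tends to 0 as $x$ goes to infinity. In particular, balls of fixed radius shrink near infinity, so the limit set of a one-ended subgroup is connected.

**4.1 Lemma.** *The family $\mathcal Y$ is null. Moreover, for $P\in\mathcal P$ and compact $K\subset Y\setminus\Lambda P$ there is $s$ such that $pK\subset\mathrm{Sh}_s(po)$ for all $p\in P$.*

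**Proof:** By (R2), the limit set of $Q$ lies in $\mathrm{Sh}_r(\pi_Q(o))$. Only finitely many sets $Q$ meet a given ball, so $\mathcal Y$ is null.

Now let $Q=Po$, and let $x$ lie on a ray from $o$ to a point $\xi\in K$. By (R2), $\xi\in\mathrm{Sh}_r(\pi_Q(x))$. Since $K$ is at positive distance from $\Lambda P$, this bounds $d(o,\pi_Q(x))$ by a constant $r'$ depending only on $K$. By (R2) again, a geodesic from $p^{-1}o$ to $x$ passes within $r+r'$ of $o$. Apply $p$ and let $x$ tend to $\xi$. ∎

**Proof of Theorem 0.3(1).** Conditions (m1), (m2) and (m5) follow from (R1) and Lemma 4.1. We check (m3) at a point $z\in Z=\Lambda P$.

There is a constant $c$ with the following property. For any large $T$, if $po$ and $p'o$ are close enough to $z$, then geodesics from $o$ to them are within $c$ of each other at time $T$, and all their later points are close to $z$. Travel from $po$ back to time $T$, cross to the other geodesic, and continue out to $p'o$. This path stays close to $z$, and by (R2) it stays within $r+c$ of $Po$. So we obtain a chain $p=p_0,\dots,p_m=p'$ in $P$, with all $p_io$ close to $z$ and all $p_i^{-1}p_{i+1}$ in the finite set
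$$F=\{f\in P:d(o,fo)\le2(r+c)+1\}.$$

The complement of the parabolic point of $P$ in $\partial(G,\mathcal P)\cong\mu$ is connected and locally connected, and $P$ acts on it cocompactly. So it contains a continuum $K_0$ whose $P$-translates cover it and which meets $fK_0$ for all $f\in F$. The preimage $K\subset Y\setminus Z$ of $K_0$ is a continuum, because the members of $\mathcal Y$ are connected.

Let $y,y'\in Y\setminus Z$ be close to $z$, and write $y\in pK$, $y'\in p'K$. Any finite union of translates of $K$ is at positive distance from $Z$, so $po$ and $p'o$ are far from $o$. By Lemma 4.1 they are close to $z$. For a chain as above, $\bigcup p_iK$ is a connected subset of $Y\setminus Z$ containing $y$ and $y'$. By Lemma 4.1 again, it lies close to $z$. The same lemma provides translates $pK$ arbitrarily near $z$. This proves (m3).

Each orbit of parabolic points is dense in $\partial(G,\mathcal P)$. Hence (m4) follows from Baire's theorem, as at the end of Section 1. Theorem 0.2 finishes the proof. ∎

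**Proof of Theorem 0.3(2).** We recall two results. Suppose that the peripheral subgroups are finitely presented and one-ended, and have no infinite torsion subgroups. Suppose also that $G$ is one-ended and has none of the splittings excluded in the theorem. Then a one-dimensional Bowditch boundary is a circle, a carpet or $\mu$ [Ha, Theorem 1.2]. If it is a carpet, then all peripheral subgroups are virtually surface groups [Da].

Our $P_i$ are one-ended and hyperbolic, so these results apply. Suppose some $P_i$ is not virtually a surface group. Then the carpet is excluded. The circle is excluded too, since a one-ended group cannot act properly and cocompactly on a line. So part (1) applies.

Otherwise every $\partial P_i$ is a circle, and $\dim\partial G=1$ by (3.1). By [KK, Theorem 4], $\partial G$ is a circle, a carpet or $\mu$. In the last case it is $M(\partial P_1,\dots,\partial P_k)$, by Proposition 0.1(2). ∎

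**Proof of Theorem 0.3(3).** By Proposition 0.1(3), the family $\mathcal Y$ is $G$-invariant. For $Z\in\mathcal Y$, let $H(Z)$ be the union of the geodesic lines in a Cayley graph with both ends in $Z$.

The two ends of a line through the identity are a definite distance apart. So by (m2) only finitely many sets $H(Z)$ contain the identity. It follows that $\mathcal Y$ has finitely many orbits and that the stabilizer of $Z$ acts cocompactly on $H(Z)$. This stabilizer is therefore quasiconvex with boundary $Z$, and hence one-ended.

The members of $\mathcal Y$ are disjoint, so the stabilizers of orbit representatives form an almost malnormal family. By [Bo, Theorem 7.11], $G$ is hyperbolic relative to it. The Bowditch boundary is $\mu$, by (R1) and (m5). ∎

## 5. Random quotients of free products.

### 5.1 The model.

Let $A_1,\dots,A_n$ be nontrivial finitely generated groups whose free product is not infinite dihedral. Fix in each $A_i$ a ball of positive radius in a word metric, and call its nontrivial elements *letters*. A word is *reduced* if consecutive letters come from different factors. Let $S_\ell$ be the set of cyclically reduced words of length $\ell$. When $n=2$ we take $\ell$ even.

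A random quotient $G$ at density $d$ is defined by $N=\lfloor|S_\ell|^d\rfloor$ relators, chosen uniformly and independently from $S_\ell$. A property holds *with overwhelming probability* if its probability tends to 1 as $\ell\to\infty$. For $d<1/2$, with overwhelming probability the $A_i$ embed in $G$ and $G$ is hyperbolic relative to them [EKMNS, Theorem 1.2].

By the Perron–Frobenius theorem there are $\lambda>1$ and $C$ such that at most $C\lambda^L$ reduced words have length $L$. For large $L$ (even if $n=2$), at least $\lambda^L/C$ of them begin in $A_1$ and end in $A_2$. In particular, $|S_\ell|$ is comparable to $\lambda^\ell$.

Let $K$ be the following 2-complex, as in [EKMNS]. Its vertices are the elements $g\in G$ and the cosets $gA_i$, and an edge joins $g$ to each $gA_i$. For each $g$ and each of the $N$ relators, a face is attached along the loop which starts at $g$ and spells that relator. The group $G$ acts freely on edges and on faces.

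If the factors embed, the 1-skeleton of $K$ is the quotient of the Bass–Serre tree by a free action of the normal closure of the relators. So $K$ is then simply connected.

### 5.2 Asphericity.

**5.2.1 Proposition.** *For $d<1/2$, with overwhelming probability $K$ is contractible.*

We combine a planar separator theorem with Gromov's counting argument, in the form given by Ollivier [Ol].

**Proof:** A combinatorial map of a 2-sphere to $K$ is *reduced* if no two faces are folded onto one face across a common edge. If there is no reduced sphere, then $\pi_2K=0$ [Ge]. Fix $\epsilon>0$ with $d+7\epsilon<1/2$. Suppose that the factors embed and that there is a reduced sphere with $M$ faces.

*Step 1: a bounded pattern.* The attaching loops do not backtrack, so the sphere has no vertex of degree 1. Erasing the vertices of degree 2 leaves at most $3M$ *arcs*, by Euler's formula. (If all vertices have degree 2, keep one of them.)

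Each face has $\ell$ corners at coset vertices, and each of these corners carries a letter. Call an erased coset vertex a *match*. The two letters at a match are equal or mutually inverse, because the factors embed. At most $6M$ corners lie at ends of arcs, so there are at least $M(\ell-6)/2$ matches.

By [LT] there is $m_0=m_0(\epsilon)$ such that every planar graph on $M$ vertices breaks into components of size at most $m_0$ after at most $\epsilon M$ vertices are deleted. Apply this to the dual graph. Discard also the arcs with fewer than $\epsilon\ell$ matches. Together these operations lose at most $4\epsilon M\ell$ matches. Hence, for large $\ell$, some $m\le m_0$ faces share at least $(1/2-5\epsilon)m\ell$ matches among themselves, along at most $m_0/\epsilon$ arcs.

Record which of these faces bear the same one of the $N$ relators, and which intervals of positions are matched, with their orientations. Call this data a *pattern*. The number of possible patterns is polynomial in $\ell$.

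*Step 2: the probability of a pattern.* Let the relators occurring in the pattern be borne by $m_1\ge\dots\ge m_q$ faces respectively. Each match relates two pairs (relator, position).

Along an arc, the positions correspond by a translation or a reflection of $\mathbb Z/\ell$. The zero translation between two copies of one relator is excluded, because the sphere is reduced. So the two pairs are distinct, except at no more than two matches on each arc.

When they are distinct, call the lexicographically later pair *forced*. Let $f_c$ be the number of forced positions in the $c$-th relator. Each corner belongs to at most one match, so for large $\ell$
$$\sum_c m_cf_c\ge(1/2-6\epsilon)m\ell,\qquad\text{and hence}\qquad\sum_c m_c(d\ell-f_c)\le-\epsilon m\ell .$$
Put $s_t=\sum_{c\le t}(d\ell-f_c)$ and $m_{q+1}=0$. The second sum equals $\sum_t(m_t-m_{t+1})s_t$, so $s_t\le-\epsilon\ell$ for some $t$.

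Given the earlier relators, the $c$-th one is determined by its letters at the unforced positions. These positions form a bounded number of intervals. So the conditional probability that it fits the pattern is $O(\lambda^{-f_c})$.

There are at most $N^t$ choices for the first $t$ relators. The pattern therefore occurs with probability $O(\lambda^{s_t})=O(\lambda^{-\epsilon\ell})$. Summing over all patterns completes the proof. ∎

### 5.3 The dimension of the Bowditch boundary.

The next argument is a relative version of one by Bestvina and Mess [BM]; compare also [MW].

**5.3.1 Proposition.** *Suppose that the factors embed, that $G$ is hyperbolic relative to them, and that $K$ is contractible. Then the Bowditch boundary $B$ of $G$ relative to the infinite factors has dimension at most 1.*

**Proof:** It suffices to extend an arbitrary continuous map $\varphi:F\to\mathbb R/\mathbb Z$, with $F\subset B$ closed and nonempty, over $B$.

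Let $W$ be the cusped graph [GM]. It is the Cayley graph of $G$ on the letters, with a combinatorial horoball attached to every coset of an infinite factor. It is locally finite and hyperbolic, with compactification $\overline W=W\cup B$. Let $o$ be the identity vertex.

Place the vertices of $K$ in $\overline W$ as follows: $g$ at $g$, an infinite coset at the centre of its horoball, and a finite coset at one of its elements. Define $\pi:W\to K$ to fix $G$ and to send the other vertices of each horoball to its coset. Edges go to the evident paths of length at most 2.

Geodesics far from $o$ are small in $\overline W$. Applying this to the vertical rays of horoballs, we see that the vertex sets of the faces of $K$ form a null family, and that the distance from $x$ to $\pi x$ in $\overline W$ tends to 0 as $x$ goes to infinity.

Choose $L$ so that every geodesic triangle in $W$ is a sum of loops of length at most $L$ lying within $L$ of it. Call loops of this length *short*. The $\pi$-image of any loop bounds a unique 2-chain in $K$, its *filling*. Short loops missing $G$ have zero filling, and the others form finitely many $G$-orbits. Consequently:

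- (i) each face occurs in the fillings of only finitely many short loops;
- (ii) each face in the filling of a short loop has a vertex in $G$ at uniformly bounded distance from that loop.

We integrate 1-cochains of $K$ along paths of $W$ by means of $\pi$.

Extend $e^{2\pi i\varphi}$ to a continuous map $\Phi:\overline W\to\mathbb C$. Let $\theta\in\mathbb R/\mathbb Z$ be its normalized argument, chosen arbitrarily where $\Phi=0$. Let $\alpha$ be a real 1-cochain on $K$ with $|\alpha|\le1/2$ and $\alpha\equiv\delta\theta\pmod 1$. Then $\delta\alpha$ is integral.

Let $Q$ be the union of the geodesic rays from $o$ to $F$. Geodesic triangles with vertices in $Q$ are sums of short loops lying in a fixed bounded neighbourhood of $Q$. Let $\mathcal F$ be the set of faces occurring in the fillings of the short loops in that neighbourhood. By (ii), these faces accumulate only on $F$. Since they form a null family and $|\Phi|=1$ on $F$, the cochain $\delta\alpha$ vanishes on all but finitely many of them.

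Let $v$ be the finitely supported cochain equal to $\delta\alpha$ on $\mathcal F$ and to 0 elsewhere. As $K$ is 2-dimensional and contractible, $v=\delta\omega$ for an integral cochain $\omega$. Then:

- (a) $\alpha-\omega$ integrates to 0 around every geodesic triangle with vertices in $Q$;
- (b) by (i), $\omega$ integrates to 0 around every geodesic triangle far enough from $o$.

Cover $B$ by finitely many small open sets $U_a\subset\overline W$, each meeting $B$. Pick vertices $x_a\in U_a$, with $x_a\in Q$ whenever $U_a$ meets $F$. When $U_a$ meets $U_b$, put
$$n_{ab}=\int_{[x_a,x_b]}\omega\ \in\mathbb Z .$$
For a fine enough cover, (b) shows that $(n_{ab})$ is a cocycle on the nerve.

If $U_a$ meets $F$, put $t_a=t_0+\int_{[o,x_a]}(\alpha-\omega)$, where $t_0\in\mathbb R$ is a fixed lift of $\theta(o)$. This number lifts $\theta(\pi x_a)$. For a fine enough cover, $\theta$ has a continuous lift $\theta_a:U_a\to\mathbb R$ within $1/10$ of $t_a$. For the other indices put $\theta_a=0$.

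Let $\xi\in F\cap U_a\cap U_b$. By (a),
$$t_b-t_a=\int_{[x_a,x_b]}\alpha-n_{ab}.$$
The image under $\pi$ of this geodesic stays close to $\xi$, so the integral has modulus below $1/10$. The integer $\theta_b(\xi)-\theta_a(\xi)$ therefore equals $-n_{ab}$.

Take a partition of unity $(\rho_b)$ on $B$ subordinate to the cover, and set
$$\psi=\sum_b\rho_b\,(\theta_b+n_{ab})\pmod 1\qquad\text{on }U_a\cap B .$$
The cocycle identity makes $\psi$ well defined. It is continuous and equals $\varphi$ on $F$. ∎

### 5.4 Property FA.

We adapt the idea of Dahmani, Guirardel and Przytycki [DGP] of cutting relators into blocks and testing finitely many languages.

**5.4.1 Proposition.** *For $d>0$, with overwhelming probability every action of $G$ on a tree has a fixed point.*

**Proof:** Fix a large even $b$ with $(6C)^{1/b}<\lambda^{d/2}$. Consider reduced words beginning in $A_1$ and ending in $A_2$. Those of length $b$ are *blocks*, and $\Sigma$ is the set of blocks. Those whose length lies in $[b,4b^2]$ and is congruent to $\ell$ modulo $b$ are *heads*.

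A *rule* specifies a head $h$, a set of blocks allowed after $h$, and for each block a set of blocks allowed after it. Each of these sets must have at least $|\Sigma|/6$ elements. The words $h\sigma_1\cdots\sigma_j$ obeying a given rule make up a proportion of $S_\ell$ which is at least a constant times $\lambda^{-d\ell/2}$. The number of rules is bounded independently of $\ell$. So with overwhelming probability every rule is obeyed by some relator, and we assume this.

Let $G$ act on a tree, without inversions. Choose a vertex $o$ minimizing $\sum_{\sigma\in\Sigma}d(o,\sigma o)$. For a word $w$ moving $o$, let $w^+$ and $w^-$ be the edges at $o$ pointing to $wo$ and $w^{-1}o$. Moving $o$ along an edge $e$ cannot decrease the sum, and this gives
$$\#\{\sigma:\sigma^+=e\}+\#\{\sigma:\sigma^-=e\}\le|\Sigma|. \tag{5.4.2}$$

*Case 1: at least $|\Sigma|/6$ blocks fix $o$.* The rules allowing only these blocks show that every head fixes $o$. Consider the heads of one length $b'$.

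Suppose $n=2$. Any two of their prefixes of length $i$ have a common completion to a head. So $x_i=u^{-1}o$ is the same for all prefixes $u$ of length $i$, and $x_{b'}=x_0$. The set of letters is closed under inversion. Hence each letter of $A_1$ swaps $x_{2i}$ with $x_{2i+1}$, and each letter of $A_2$ swaps $x_{2i+1}$ with $x_{2i+2}$.

If $n\ge3$, the same argument defines $x_3$ and $x_4$, and every letter swaps them. In both cases $G$ preserves a finite set, so it fixes a point.

*Case 2: Case 1 fails, and no edge equals $\sigma^+$ for more than $2|\Sigma|/3$ blocks.* Take any head. After a head or block $w$, allow the blocks $\sigma$ which move $o$ and satisfy $\sigma^+\ne w^-$, dropping the last condition if $w$ fixes $o$. This is a rule. For a word obeying it, the path through $o,ho,h\sigma_1o,\dots$ does not backtrack. So the word moves $o$ and is not a relator, a contradiction.

*Case 3: some edge $e$ equals $\sigma^+$ for more than $2|\Sigma|/3$ blocks.* By (5.4.2), the set $\Sigma'$ of blocks with $\sigma^+=e\ne\sigma^-$ has more than $|\Sigma|/3$ elements. The translation length $\tau$ of a product of such blocks is the sum of the numbers $d(o,\sigma o)$. Let $m\ge1$ be a median of these numbers over $\Sigma'$.

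Take a head $h$ of length less than $2b$. Then $h^{b+1}$ is also a head. Some relator consists of $h$ followed by $j$ blocks of $\Sigma'$ with $d(o,\sigma o)\ge m$. Another consists of $h^{b+1}$ followed by fewer than $j$ blocks of $\Sigma'$ with $d(o,\sigma o)\le m$. Thus
$$\tau(h)\ge jm>\tau(h^{b+1})=(b+1)\tau(h),$$
a contradiction. ∎

### 5.5 Proof of Theorem 0.4.

Assume the conclusions of [EKMNS, Theorem 1.2] and of Propositions 5.2.1 and 5.4.1. The group $G$ is hyperbolic relative to hyperbolic subgroups, so it is hyperbolic [Os]. The chain complex of $K$ gives the rational Euler characteristic
$$\chi(G)=1-n+N+\sum_i\chi(A_i),$$
which tends to infinity with $\ell$. In particular, $G$ is non-elementary and the factors are proper subgroups.

Split each $A_i$ over finite subgroups into finite and one-ended vertex groups, and let $\mathcal P$ be the family of all the one-ended ones. The components of $\partial A_i$ other than points are the limit sets of the cosets of these vertex groups. By [Sw, Theorem 0.3(2)], the boundaries of the members of $\mathcal P$ have exactly the homeomorphism types $X_1,\dots,X_k$.

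By [DS, Corollary 1.14], $G$ is hyperbolic relative to $\mathcal P$. By (R1), $\partial(G,\mathcal P)$ maps onto the space $B$ of Proposition 5.3.1. Each fibre is a point or the space of components of some $\partial A_i$, so it is 0-dimensional. Hurewicz's theorem gives $\dim\partial(G,\mathcal P)\le\dim B\le1$. Property FA makes $G$ one-ended, so this boundary is a nondegenerate continuum and its dimension is 1.

Theorem 0.3(2) now applies. It remains to exclude the circle and the carpet, which we do by the Euler characteristic argument of [KK]. If $\partial G$ is a circle, then $G$ is virtually Fuchsian and $\chi(G)<0$.

Suppose $\partial G$ is a carpet. Its peripheral circles form finitely many orbits, with virtually Fuchsian stabilizers $H_j$ [KK, Theorem 5]. By [BM], $H^*(G;\mathbb QG)$ is concentrated in degree 2, where it equals $D=\check H^1(\partial G;\mathbb Q)$. Dualizing a finite projective resolution of $\mathbb Q$ shows that the $\mathbb QG$-module $D$ has Euler characteristic $\chi(G)$. Restriction to the peripheral circles $S$ gives an exact sequence
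$$0\to D\to\bigoplus_SH^1(S;\mathbb Q)\to\mathbb Q\to0,$$
in which $G$ acts on the last term by signs. Hence $2\chi(G)=\sum_j\chi(H_j)<0$.

Both cases contradict $\chi(G)>0$. By Proposition 0.1(1), $\partial G\cong M(X_1,\dots,X_k)$. ∎

**5.5.1 Example.** Let $A_i=\mathbb Z^{m_i}$, with all $m_i\ge2$ and some $m_i\ge3$, and let $0<d<1/6$. With overwhelming probability $G$ acts geometrically on a CAT(0) cube complex [EKMNS]. Its Bowditch boundary is $\mu$, by the three propositions of this section and the results of [Ha] and [Da] recalled in Section 4. The limit sets of the factors are spheres, by the flat torus theorem. So Theorem 0.3(1) shows that every CAT(0) boundary of $G$ is homeomorphic to $M(S^{m_1-1},\dots,S^{m_n-1})$.
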